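\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathcal R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Ai}{\mathrm{Ai}}

\title{Persistence of the Airy processes above a level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the probability for the Airy$_1$ or Airy$_2$ process to stay above any given level decays exponentially, with a positive and finite rate. For the Airy$_2$ process we identify the rate through non-colliding diffusions with a wall, and we find its asymptotics at high and low levels.
\end{abstract}

\section{Introduction and Results}

The Airy$_2$ process $\A_2$ \cite{PS} and the Airy$_1$ process $\A_1$ \cite{Sa,BFPS} are stationary processes describing the spatial fluctuations of curved and flat interfaces in the Kardar--Parisi--Zhang class. Their persistence probabilities above and below a level $c\in\mathbb R$ are
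\begin{equation}
p_i(c,T)=\PP\Big(\min_{0\le t\le T}\A_i(t)>c\Big),\qquad
\bar p_i(c,T)=\PP\Big(\max_{0\le t\le T}\A_i(t)<c\Big).
\end{equation}
Takeuchi and Sano \cite{TS} measured both quantities for interfaces in liquid crystals, with $c$ equal to the mean height, and observed exponential decay in $T$.

The theory so far concerns $\bar p_i$, which is a Fredholm determinant \cite{CQR,QR}. Ferrari and Frings \cite{FF} used this to compute decay rates numerically. Ferrari and Liu \cite{FL} derived an exact expression for the rate of $\bar p_1$ when $c\ge3/2$.

Staying above a level is not a gap event, and no determinantal formula for $p_i$ is known. To our knowledge it has been an open problem to prove the observed exponential decay of $p_i$ and to identify its rate. For $\A_2$ the covariance decays only like $t^{-2}$ \cite{Wi}, so distant time intervals cannot simply be decoupled.

Both processes are positively associated, so $p_i$ and $\bar p_i$ are supermultiplicative in $T$. By Fekete's lemma the limits
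\begin{equation}\label{kappa}
\kappa_i(c)=\lim_{T\to\infty}\frac{-\log p_i(c,T)}{T},\qquad
\bar\kappa_2(c)=\lim_{T\to\infty}\frac{-\log \bar p_2(c,T)}{T}
\end{equation}
exist in $[0,\infty]$ and equal the corresponding infima over $T>0$. This standard argument does not exclude the values $0$ and $\infty$.

Let $-a_1>-a_2>\cdots$ be the zeros of the Airy function, so that $a_1=2.338\ldots$ and $a_2=4.087\ldots$. Let $F_2$ be the GUE Tracy--Widom distribution function. Set
\[
W_n=\{x_1>\cdots>x_n>0\},\qquad H_n=-\Delta+x_1+\cdots+x_n,
\]
and denote by $\Lambda_n(b)$ the lowest Dirichlet eigenvalue of $H_n$ on $W_n\cap\{x_1>b\}$. The main result is the following.

\begin{thm}\label{T2}
For every $c\in\mathbb R$ we have $0<\kappa_2(c)<\infty$ and
\begin{equation}\label{formula}
\kappa_2(c)=\lim_{n\to\infty}\Big(\Lambda_n\big(c+a_n+n^{-1/8}\big)-a_1-\cdots-a_n\Big).
\end{equation}
The rate satisfies
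\begin{equation}\label{sandwich}
\max\Big\{c+a_1,\ \int_{-\infty}^cF_2(x)\,dx\Big\}\le\kappa_2(c)\le c+a_1+\bar\kappa_2(c).
\end{equation}
Moreover there is a constant $C$ such that
\begin{align}
C^{-1}c^{-7/2}e^{-\frac43c^{3/2}}&\le\kappa_2(c)-c-a_1\le Cc^{-1/2}e^{-\frac43c^{3/2}},&&c\ge C,\label{high}\\
C^{-1}c^{-2}F_2(c)&\le\kappa_2(c)\le Cc^4F_2(c),&&c\le-C.\label{low}
\end{align}
\end{thm}

Thus at high levels the rate is $c+a_1$ up to a superexponentially small correction, while $\log\kappa_2(c)=-|c|^3/12+O(\log|c|)$ as $c\to-\infty$. At the mean level $c=-1.771\ldots$, \eqref{sandwich} gives $\kappa_2(c)>0.56$.

For the Airy$_1$ process the decay is exponential up to a bounded factor.

\begin{thm}\label{T1}
For every $c\in\mathbb R$ we have $0<\kappa_1(c)<\infty$, and there is $C=C(c)$ such that
\begin{equation}
C^{-1}e^{-\kappa_1(c)T}\le p_1(c,T)\le e^{-\kappa_1(c)T},\qquad T>0.
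\end{equation}
\end{thm}

We do not obtain closed forms for the rates. We also do not determine the exact powers of $c$ in \eqref{high} and \eqref{low}, or the subexponential factor in $p_2$.

The proof of Theorem \ref{T2} uses a finite system with a wall. The Dirichlet eigenfunctions of $-d^2/dx^2+x$ on $(0,\infty)$ are
\[
h_j(x)=\Ai(x-a_j)/|\Ai'(-a_j)|,
\]
with eigenvalues $a_j$. For $S\subset\{1,2,\ldots\}$ with $|S|=n$ put
\[
\Omega_S(x)=\det\{h_j(x_i)\}_{1\le i\le n,\,j\in S},\qquad E_S=\sum_{j\in S}a_j .
\]
The $\Omega_S$ form an orthonormal basis of $L^2(W_n)$ consisting of Dirichlet eigenfunctions of $H_n$, with eigenvalues $E_S$. For the ground state $S=\{1,\ldots,n\}$ we write $\Omega_n$ and $E_n$, with the sign chosen so that $\Omega_n>0$.

Let $X^n$ be the stationary diffusion in $W_n$ with generator $\Delta+2\nabla\log\Omega_n\cdot\nabla$ and invariant density $\Omega_n^2$. This is the Dyson Ferrari--Spohn diffusion \cite{FSp,IVW}. Define
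\[
\lambda_n(b)=\Lambda_n(b)-E_n,\qquad G_n(b)=\PP\big(X^n_1(0)\le b\big).
\]
Define $\bar\lambda_n(b)$ in the same way as $\lambda_n(b)$, using the domain $W_n\cap\{x_1<b\}$.

The first step shows that the limits $n\to\infty$ and $T\to\infty$ may be exchanged.

\begin{prop}\label{Plimit}
Let $b_n=c+a_n+n^{-1/8}$. Then
\begin{equation}
\lim_{n\to\infty}\lambda_n(b_n)=\kappa_2(c)<\infty,\qquad
\limsup_{n\to\infty}\bar\lambda_{n-1}(b_n)\le\bar\kappa_2(c).
\end{equation}
\end{prop}
\noindent
This is proved in Section \ref{Slimit}. The idea is to view the $(n+1)$st curve of the Airy line ensemble as a wall for the curves above it. That curve is so rigid that keeping it above a flat wall has a negligible cost per unit time. The comparison rests on the Gibbs property and the monotone couplings of Corwin and Hammond \cite{CH}.

The second step estimates the eigenvalues. Put $\Phi(s)=\int_0^sh_1(x)^2dx$.

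\begin{prop}\label{Pbounds}
For $1\le m<n$ and $b,s>0$,
\begin{align}
\lambda_n(b)&\le b+a_1-a_n+\bar\lambda_{n-1}(b),\label{b1}\\
\lambda_n(b)&\ge b+a_1-a_n+\min\{a_2-a_1,\,a_n-a_m\}\,\Phi(s)\big(1-G_m(b+s)\big),\label{b2}\\
\lambda_n(b)&\ge\sum_{k\ge n}(a_{k+1}-a_k)\,G_k(b).\label{b3}
\end{align}
\end{prop}
\noindent
The proof is in Section \ref{Sbounds} and uses the free fermion formalism, as in \cite{PS}. The spectral gap of $X^n$ tends to zero, so it cannot supply a positive limit for $\lambda_n$. Inequality \eqref{b3} replaces it, by showing that a state vanishing on $\{x_1\le b\}$ must occupy modes well above $a_n$.

Theorem \ref{T2} is deduced in Section \ref{S2}. Theorem \ref{T1} is proved in Section \ref{S1} by a separate argument in the directed landscape.

\section{Proof of proposition \ref{Plimit}}\label{Slimit}

Let $\R_1>\R_2>\cdots$ be the stationary Airy line ensemble, so that $\R_1=\A_2$. We use four known facts.

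\begin{itemize}
\item[(a)] As $n\to\infty$, the curves $X^n_k-a_n$, $k\ge1$, converge jointly in law to the curves $\R_k$, uniformly on compact sets \cite{FSh,DS}. In particular $G_n(a_n+x_n)\to F_2(x)$ whenever $x_n\to x$.

\item[(b)] Condition on $\R$ outside $\{1,\ldots,n\}\times(0,T)$. The top $n$ curves on $[0,T]$ are then independent Brownian bridges of variance $2$ per unit time, weighted by $\exp(-\sum_i\int_0^Tx_i(t)dt)$ and conditioned on $x_1>\cdots>x_n>\R_{n+1}$. This law is stochastically increasing in the endpoints and in the lower boundary. These statements are proved in \cite{CH} for the curves $\R_k(t)-t^2$. Adding the parabola produces the weight, by the Cameron--Martin formula.

\item[(c)] The ensemble $\R$ is positively associated. Indeed, non-intersecting positive simple random walk paths with fixed endpoints form a distributive lattice, on which area weights are log-modular, so the FKG inequality applies. Association passes to the limit $X^n$, and then to $\R$ by (a).

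\item[(d)] The number $N(s)$ of points $\R_k(0)$ in $(-s,\infty)$ is a sum of independent Bernoulli variables, infinitely many of which have positive mean. As $s\to\infty$,
\[
\EE N(s)=\tfrac2{3\pi}s^{3/2}+O(1),\qquad \mathrm{Var}\,N(s)=O(\log s),
\]
see \cite{So}.
\end{itemize}
We also use $a_n=(3\pi n/2)^{2/3}+O(n^{-1/3})$, which implies $a_{n+1}-a_n\to0$.

\begin{lem}\label{test}
Let $I$ be an open half-line and $k\ge1$. Let $g:\mathbb R\to[0,1]$ be continuous, piecewise linear with finitely many pieces, and zero outside $I$. Put
\[
u=\EE\,g(\R_k(0))^2,\qquad v=\EE\,g'(\R_k(0))^2 .
\]
If $u>0$, then
\begin{equation}
\PP\big(\R_k(t)\in I,\ 0\le t\le T\big)\ge u\,e^{-Tv/u}.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{test}]
Let $P_T$ be the semigroup of $X^n$ killed when $X^n_k-a_n$ leaves $I$. It is self-adjoint on $L^2(\Omega_n^2dx)$. The function $f(x)=g(x_k-a_n)$ lies in its form domain, and $0\le f\le1$. Positivity of $P_T$ and Jensen's inequality for the spectral measure give
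\[
\langle1,P_T1\rangle\ge\langle f,P_Tf\rangle\ge\|f\|^2\exp\big(-T\|\nabla f\|^2/\|f\|^2\big).
\]
The law of $\R_k(0)$ has no atoms, so (a) gives $\|f\|^2\to u$ and $\|\nabla f\|^2\to v$. The portmanteau theorem now proves the claim with $I$ replaced by its closure. To obtain it for $I$, translate both $I$ and $g$ into $I$ by $\delta$ and let $\delta\downarrow0$.
\end{proof}

Since the Tracy--Widom law has full support, the lemma shows that $\kappa_2(c)$ and $\bar\kappa_2(c)$ are finite.

\begin{proof}[Proof of Proposition \ref{Plimit}]
Let $k_T$ and $k_T^b$ be the Dirichlet heat kernels of $H_n$ on $W_n$ and on $W_n\cap\{x_1>b\}$. Since $X^n$ is the Doob transform of $k_T$ by $\Omega_n$,
\[
\PP\Big(\min_{[0,T]}X^n_1>b\Big)=e^{TE_n}\iint\Omega_n(x)k^b_T(x,y)\Omega_n(y)\,dx\,dy\le e^{-T\lambda_n(b)}.
\]
The condition $\min_{[0,T]}f>c$ defines an open set of paths. Hence (a) gives
\[
\limsup_{n\to\infty}\lambda_n(b_n)\le-T^{-1}\log p_2(c,T)
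\]
for every $T$, and so $\limsup\lambda_n(b_n)\le\kappa_2(c)$. The same argument proves the claim about $\bar\lambda_{n-1}(b_n)$, because $b_n-a_{n-1}\to c$.

For the reverse inequality, fix a large $n$ and put $\varepsilon=n^{-1/8}$ and $d=a_n+\varepsilon$, so that $b_n=c+d$. Choose $z\in W_n$ with $z_1>b_n$, and define the increasing events
\[
F=\Big\{\min_{[0,T]}\R_{n+1}>-d\Big\},\qquad
J_t=\{\R_i(t)\ge z_i-d,\ 1\le i\le n\}.
\]
Condition as in (b). On $F\cap J_0\cap J_T$, lower the boundary to the constant $-d$, and then lower the endpoints to $z_i-d$. This can only decrease the conditional probability that $\R_1>c$ on $[0,T]$. After translation by $d$, the Feynman--Kac formula identifies the resulting probability as $k_T^{b_n}(z,z)/k_T(z,z)$. By (c),
\begin{equation}\label{compare}
p_2(c,T)\ge\PP(F)\,\PP(J_0)^2\,\frac{k_T^{b_n}(z,z)}{k_T(z,z)}.
\end{equation}

Here $\PP(J_0)>0$ by (d). Let $\psi>0$ be the normalized ground state on the connected domain $W_n\cap\{x_1>b_n\}$. For $T\ge1$ the eigenfunction expansions give
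\[
k_T^{b_n}(z,z)\ge\psi(z)^2e^{-T\Lambda_n(b_n)},\qquad k_T(z,z)\le e^{-(T-1)E_n}k_1(z,z).
\]

It remains to bound $\PP(F)$. Apply Lemma \ref{test} with $k=n+1$ and $g(x)=\min\{1,2(x+d)_+/\varepsilon\}$. Writing $\pi_n=\PP(N(a_n+\varepsilon/2)\le n)$, we have
\[
u\ge1-\pi_n,\qquad v\le4\varepsilon^{-2}\pi_n .
\]
By (d), the mean of $N(a_n+\varepsilon/2)$ exceeds $n$ by an amount of order $\varepsilon n^{1/3}$. Chebyshev's inequality gives $\pi_n=O(\varepsilon^{-2}n^{-2/3}\log n)$, and therefore $v/u=O(n^{-1/6}\log n)$. Letting $T\to\infty$ in \eqref{compare} with $n$ fixed, we obtain
\begin{equation}
\kappa_2(c)\le\lambda_n(b_n)+O(n^{-1/6}\log n).
\end{equation}
Together with the first part, this proves the proposition.
\end{proof}

\section{Proof of proposition \ref{Pbounds}}\label{Sbounds}

We begin with an elementary fact about projections.

\begin{lem}\label{angle}
Let $P$ be an orthogonal projection on an $L^2$ space and let $D$ be a measurable set. Suppose that $\|1_Dw\|^2\ge\theta\|w\|^2$ for all $w$ in the range of $P$, where $\theta\in[0,1]$. Then every unit vector $\Psi$ vanishing on $D$ satisfies $\|(1-P)\Psi\|^2\ge\theta$.
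\end{lem}

\begin{proof}[Proof of Lemma \ref{angle}]
For $w=P\Psi$ we have
\[
\|w\|^2=\langle w,\Psi\rangle=\langle1_{D^c}w,\Psi\rangle\le\sqrt{1-\theta}\,\|w\|.
\]
Hence $\|P\Psi\|^2\le1-\theta$.
\end{proof}

We identify $L^2(W_n)$ with the $n$th exterior power of $L^2(0,\infty)$. Then $\Omega_S$ is, up to sign, the wedge product of the $h_j$ with $j\in S$. Multiplication by $1_{\{x_1\le b\}}$ is the exterior power of multiplication by $\chi=1_{(0,b]}$.

\begin{lem}\label{modes}
Let $w\in L^2(W_n)$ and $b>0$.
\begin{itemize}
\item[(i)] If $k\ge n$ and $w$ is in the span of the $\Omega_S$ with $S\subset\{1,\ldots,k\}$, then
\[
\|1_{\{x_1\le b\}}w\|^2\ge G_k(b)\|w\|^2.
\]
\item[(ii)] If $m\le n$ and $w$ is in the closed span of the $\Omega_S$ with $S\supset\{1,\ldots,m\}$, then
\[
\|1_{\{x_1\le b\}}w\|^2\le G_m(b)\|w\|^2.
\]
\end{itemize}
\end{lem}

\begin{proof}[Proof of Lemma \ref{modes}]
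The Gram matrix $\Gamma_k=\{\int_0^bh_ih_j\}_{1\le i,j\le k}$ has eigenvalues in $[0,1]$. By the Andr\'eief identity, $\det\Gamma_k=G_k(b)$.

In (i), the compression of $1_{\{x_1\le b\}}$ to the given span is the $n$th exterior power of $\Gamma_k$. Its eigenvalues are products of $n$ of the $k$ eigenvalues of $\Gamma_k$, so each is at least $\det\Gamma_k$.

In (ii), write $w=h_1\wedge\cdots\wedge h_m\wedge\xi$, where $\xi$ involves only the $h_j$ with $j>m$. Then $\|\xi\|=\|w\|$, and
\[
1_{\{x_1\le b\}}w=\chi h_1\wedge\cdots\wedge\chi h_m\wedge\xi',\qquad\|\xi'\|\le\|\xi\|.
\]
By Gram--Schmidt, $\chi h_1\wedge\cdots\wedge\chi h_m$ is $\sqrt{\det\Gamma_m}$ times a wedge product of unit vectors. Wedging with a unit vector is a contraction, which gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pbounds}]
On $(b,\infty)$ the Dirichlet operator $K=-d^2/dx^2+x$ has eigenvalues $b+a_j$ and ground state $\varphi(x)=h_1(x-b)$.

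The domain $W_n\cap\{x_1>b\}$ contains the product domain $\{x_1>b>x_2>\cdots>x_n>0\}$. The lowest eigenvalue on the latter is $b+a_1+E_{n-1}+\bar\lambda_{n-1}(b)$. Since $E_n-E_{n-1}=a_n$, domain monotonicity proves \eqref{b1}.

For the lower bounds, let $\Psi$ be the normalized ground state on $W_n\cap\{x_1>b\}$. Its extension by zero to any larger domain lies in the Dirichlet form domain there and has the same energy.

To prove \eqref{b2}, extend $\Psi$ to $(b,\infty)\times W_{n-1}$. On this domain
\[
H_n=K\otimes1+1\otimes H_{n-1},
\]
and the lowest eigenvalue is $b+a_1+E_{n-1}$. Let $P$ project onto the closed span of the vectors $\varphi\otimes\Omega_S$ with $|S|=n-1$ and $S\supset\{1,\ldots,m\}$. It commutes with $H_n$.

If $|S|=n-1$ and $S$ misses some $j\le m$, then
\[
E_S\ge E_n-a_j\ge E_{n-1}+a_n-a_m .
\]
So on the range of $1-P$ the energy exceeds its minimum by at least $\min\{a_2-a_1,a_n-a_m\}$. Consequently
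\[
\lambda_n(b)\ge b+a_1-a_n+\min\{a_2-a_1,\,a_n-a_m\}\,\|(1-P)\Psi\|^2.
\]
The function $\Psi$ vanishes on $D=\{x_1<b+s<x_2\}$. Lemma \ref{modes}(ii), applied to the last $n-1$ variables at the level $b+s$, shows that Lemma \ref{angle} applies with $\theta=\Phi(s)(1-G_m(b+s))$. This proves \eqref{b2}.

To prove \eqref{b3}, extend $\Psi$ to $W_n$ and expand it as $\Psi=\sum_S\gamma_S\Omega_S$. It vanishes on $\{x_1\le b\}$. Lemmas \ref{angle} and \ref{modes}(i) therefore give
\[
\sum_{S:\,\max S>k}|\gamma_S|^2\ge G_k(b),\qquad k\ge n.
\]
The $n-1$ smallest elements of $S$ contribute at least $E_{n-1}$ to $E_S$, so
\[
E_S-E_n\ge a_{\max S}-a_n=\sum_{k\ge n}(a_{k+1}-a_k)1_{\{\max S>k\}}.
\]
Multiplying by $|\gamma_S|^2$ and summing over $S$ gives \eqref{b3}.
\end{proof}

\section{Proof of theorem \ref{T2}}\label{S2}

Proposition \ref{Plimit} gives finiteness and \eqref{formula}. We now take $b=b_n$ in Proposition \ref{Pbounds} and let $n\to\infty$. The upper bound in \eqref{sandwich} follows from \eqref{b1}.

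The right side of \eqref{b3} is the integral over $\eta>0$ of the step function that equals $G_k(b_n)$ for $a_k-a_n\le\eta<a_{k+1}-a_n$. By (a), this function converges pointwise to $F_2(c-\eta)$. Fatou's lemma gives
\begin{equation}\label{pos}
\kappa_2(c)\ge\int_0^\infty F_2(c-\eta)\,d\eta>0.
\end{equation}
In \eqref{b2}, fix $\eta\in(0,1]$ and choose $m$ so that $a_n-a_m\to\eta$. Since $a_2-a_1>1$, we get
\begin{equation}\label{corr}
\kappa_2(c)\ge c+a_1+\eta\,\Phi(s)\big(1-F_2(c+s+\eta)\big).
\end{equation}
This completes the proof of \eqref{sandwich}.

For the asymptotics we use the tails of $F_2$ \cite{BBD}. For a constant $\tau>0$,
\[
1-F_2(x)\sim\frac{e^{-\frac43x^{3/2}}}{16\pi x^{3/2}}\quad(x\to\infty),\qquad
F_2(x)\sim\tau|x|^{-1/8}e^{-|x|^3/12}\quad(x\to-\infty).
\]
Hence a shift of $x$ by $O(x^{-1/2})$ changes the upper tail by a bounded factor. A shift by $O(x^{-2})$ does the same to the lower tail.

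Let $c$ be large and positive. Since $\Phi(s)\sim s^3/3$ as $s\to0$, the choice $s=\eta=c^{-1/2}$ in \eqref{corr} gives the lower bound in \eqref{high}. Lemma \ref{test} with $k=1$ and $g(x)=\min\{1,\sqrt c\,(c-x)_+\}$ gives
\[
\bar\kappa_2(c)\le c\,\frac{1-F_2(c-c^{-1/2})}{F_2(c-c^{-1/2})}.
\]
With \eqref{sandwich}, this is the upper bound in \eqref{high}.

Let $c$ be large and negative. We use \eqref{pos}, and Lemma \ref{test} with $k=1$ and $g(x)=\min\{1,c^2(x-c)_+\}$, to obtain
\[
c^{-2}F_2(c-c^{-2})\le\kappa_2(c)\le c^4\,\frac{F_2(c+c^{-2})}{1-F_2(c+c^{-2})}.
\]
This proves \eqref{low}. \qed

\section{Proof of theorem \ref{T1}}\label{S1}

Let $\mathcal L$ be the directed landscape of Dauvergne, Ortmann and Vir\'ag \cite{DOV}. A path is a continuous function $\gamma:[0,1]\to\mathbb R$. Its length is the infimum, over partitions of $[0,1]$, of $\sum_j\mathcal L(\gamma(t_{j-1}),t_{j-1};\gamma(t_j),t_j)$. Put
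\[
h(y)=\max_x\mathcal L(x,0;y,1).
\]
This is the maximal length of a path with $\gamma(1)=y$, and we call a path attaining it a maximizer for $y$. We use the following facts.

\begin{itemize}
\item[(e)] The process $h$ has the law of $2^{1/3}\A_1(2^{-2/3}\,\cdot)$ \cite{MQR,NQR}. It is a limit of point-to-line last passage times, which are increasing functions of independent weights. Hence it is positively associated.

\item[(f)] There is a random variable $M$ with $\PP(M>t)\le C_0e^{-t^{3/2}/C_0}$ such that, for all $x,y$ and $0\le s<t\le1$,
\[
\mathcal L(x,s;y,t)\le-(x-y)^2+M\log^2(2+|x|+|y|).
\]
This follows from \cite[Corollary 10.7]{DOV}.

\item[(g)] For disjoint closed spatial intervals, the passage values obtained by maximizing only over paths confined to those intervals are independent \cite[Section 2]{Da}.
\end{itemize}

By (e) it suffices to prove the theorem for $p(T)=\PP(\min_{[0,T]}h>c)$, with $c$ arbitrary. The process $\mathcal L(0,0;y,1)$ has the law of $\A_2(y)-y^2$ and is bounded above by $h(y)$, so Lemma \ref{test} gives $p(1)>0$. By supermultiplicativity the rate $\kappa$ of $p$ is finite, and $p(T)\le e^{-\kappa T}$.

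Let $\beta(r)$ be the probability that some path ending at $0$ leaves $[-r/4,r/4]$ and has length greater than $c$. Suppose such a path starts at $x$ and visits $w$ with $|w|>r/4$, and put $\rho=\max\{|x|,|w|\}$. By (f), its length is at most
\[
-(x-w)^2-w^2+2M\log^2(2+2\rho)\le-\rho^2/2+2M\log^2(2+2\rho).
\]
For large $r$ this forces $M$ to be at least a constant times $r^2/\log^2r$. Therefore
\begin{equation}\label{beta}
\beta(r)\le C_1e^{-r^2},\qquad r>0,
\end{equation}
where $C_1=C_1(c)\ge1$.

\begin{lem}\label{doubling}
There is $C=C(c)\ge1$ such that $p(2T)\le Cp(T)^2$ for all $T\ge2$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{doubling}]
If two maximizers meet, their portions before the meeting time have equal length. Either portion can therefore be substituted for the other. We call this splicing.

Call a scale $r\in\{1,2,4,\ldots\}$ bad if some maximizer for $r$ or for $-r$ moves farther than $r/4$ from its endpoint. Let $U_r$ be the event that $h>c$ on $[-T,T]$ and that $r$ is the largest bad scale not exceeding $T$. Let $U_{1/2}$ be the event that $h>c$ on $[-T,T]$ and that no such scale is bad. By stationarity, $p(2T)=\sum_r\PP(U_r)$.

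Suppose first that $4r\le T$, and work on $U_r$. The scales $2r$ and $4r$ are not bad. In particular, a maximizer for $4r$ stays in $[3r,5r]$. Splicing with it at the last meeting time, if there is one, shows that every $y\in[4r,T]$ has a maximizer confined to $[3r,\infty)$. Likewise every $y\in[-T,-4r]$ has one confined to $(-\infty,-3r]$.

If $r\ge1$, take a maximizer $\gamma$ showing that $r$ is bad. Take also maximizers for $\pm2r$, which stay in $\pm[3r/2,5r/2]$. If $\gamma$ meets neither of them, it lies in $[-5r/2,5r/2]$. Otherwise splice it at the last time it meets one of them. In both cases we obtain a path confined to $[-5r/2,5r/2]$, ending at $r$ or $-r$, of length greater than $c$, which moves farther than $r/4$ from its endpoint.

We have found events in three disjoint intervals. By (g) and \eqref{beta},
\[
\PP(U_r)\le2C_1e^{-r^2}p(T-4r)^2.
\]
This also holds for $r=1/2$, where only the two outer events are used. Supermultiplicativity gives $p(T-4r)\le p(T)p(1)^{-4r}$, so
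\begin{equation}\label{Ur}
\PP(U_r)\le2C_1e^{-r^2}p(1)^{-8r}p(T)^2.
\end{equation}

Suppose now that $4r>T$. Then $r\ge1$ and $\PP(U_r)\le2\beta(r)$. Since $p(T)\ge p(1)^{4r}$, the bound \eqref{Ur} holds again. Summing it over $r$ proves the lemma.
\end{proof}

Iterating the lemma gives $Cp(2^kT)\le(Cp(T))^{2^k}$. Taking $2^k$th roots and letting $k\to\infty$, we obtain
\begin{equation}\label{pure}
e^{-\kappa T}\le Cp(T),\qquad T\ge2.
\end{equation}
After enlarging $C$, this holds for all $T>0$.

It remains to prove that $\kappa>0$. Consider the $m$ points $y=3Rj$, $0\le j<m$. If $h(y)>c$, then some path of length greater than $c$ ends at $y$, and it either stays in $[y-R,y+R]$ or leaves that interval. By (g),
\[
p(3Rm)\le\PP(h(0)>c)^m+m\beta(4R).
\]
The variable $h(0)$ has a rescaled GOE Tracy--Widom law, so $\PP(h(0)>c)<1$. Choosing first $m$ and then $R$ large, we find $T$ with $Cp(T)<1$. Then \eqref{pure} gives $\kappa>0$. \qed

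\end{document}
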